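\documentclass[12pt,oneside,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Rz}{\mathbb{R}}
\newcommand{\Rzn}{\mathbb{R}^{3\times 3}}
\newcommand{\SL}{{\rm SL}(3)}
\newcommand{\Diss}{{\rm Diss}}
\newcommand{\id}{{\rm id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ove}{\overline}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\mv}{\la\!\la\nu_t,W\ra\!\ra}
\renewcommand{\d}{{\rm d}}
\allowdisplaybreaks

\title[Existence in nonassociative finite plasticity]
{A short existence proof for quasistatic nonassociative plasticity at finite strains}
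\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{49J45, 49S05, 74C15}
\keywords{Nonassociative plasticity, finite strains, energetic solutions, Young measures}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Stefanelli and Vikelis on the
existence of measure-valued energetic solutions in nonassociative
finite plasticity. The energy of the time-discrete approximations is
treated as a scalar unknown, which converges at all times by
monotonicity. No lower semicontinuity is needed, so that the argument
also applies to energies which are not polyconvex. The total
dissipation is computed on partitions of vanishing size. We show by an
example that the original definition requires this correction.
\end{abstract}

\maketitle

\section{Introduction}

Finite plasticity describes a body $\Omega\subset\Rz^3$ by means of two
fields, the {\it deformation} $y:\Omega\to\Rz^3$ and the {\it plastic
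strain} $P:\Omega\to\SL$. Together they determine the {\it elastic
strain} $\nabla yP^{-1}$ \cite{Kroener,Lee}. In a gradient theory, the
body stores the energy
\begin{equation}\label{eq:W}
\cW(y,P)=\int_\Omega\Big(W_e(\nabla yP^{-1})+W_p(P)
+\frac{\mu}{q_r}|\nabla P|^{q_r}\Big)\,\d x ,
\end{equation}
and it dissipates energy whenever $P$ changes. A {\it yield function}
decides when plastic flow sets in, and a {\it plastic potential}
selects its direction.

If these two functions agree, the material is called {\it associative}
and its evolution falls within the theory of {\it energetic solutions}
\cite{MR}. Existence is proved in \cite{MM09} in presence of a gradient
term and in \cite{KMS} for compatible plastic strains.

In the {\it nonassociative} case, a variational structure can be
recovered by letting the dissipation depend on the state
\cite{Laborde}. At small strains, this has led to existence in a
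rescaled time under a mollification in space \cite{BFM}, and in the
original time under a causal mollification in space and time \cite{FM}.
The finite-strain model is due to Stefanelli and Vikelis \cite{SV}.
Their dissipation depends on a causal space-time convolution $K\nabla y$
of the deformation gradient, and their main result
\cite[Theorem~5.1]{SV} is the existence of {\it energetic measure-valued
solutions}. We know of no proof other than the one in \cite{SV}.

The aim of this note is to give a simpler proof under the same
assumptions. We also discretize in time, but we depart from \cite{SV} in
three respects.

First, we follow the energy which the discrete solutions have {\it
lost}, rather than the energy they have dissipated. This is a monotone
scalar function, and its convergence gives the convergence of the
energies at every time. Stability and the upper energy estimate then
pass to the limit pointwise, and the Young measure is only used to
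represent a limit which is already known. This dispenses with the
localization by time averages and with the extended Helly principle of
\cite[Sections~6.5--6.6 and Appendix~A]{SV}.

Secondly, we use approximate minimizers and we evaluate $K$ exactly,
which is possible by causality. The Direct Method, the weak continuity
of minors, and the discrete convolution with its error estimate are
thus not needed.

Thirdly, we obtain the lower energy estimate by testing the discrete
stability with a time shift of the discrete solution and integrating.
This replaces the Riemann-sum argument of \cite[Section~6.7 and
Appendix~B]{SV}. There, one also needs to bound $\cW(y,P)$ by the
measure-valued energy, which is not evident if $W_e$ is nonconvex and
the approximations oscillate in time. No such bound is used here.

One definition in \cite{SV} has to be corrected. The total dissipation
is introduced there as a supremum over {\it all} partitions of the time
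interval. As the dissipation distance varies in time, coarse partitions
may overestimate the dissipated energy. In fact, the existence statement
is false if this definition is taken literally, see Appendix
\ref{sec:example}. We therefore let the size of the partitions tend to
$0$. Nothing else in the statement is changed.

Several of our tools are borrowed. Approximate incremental problems are
used in \cite{MRS}, and quasistatic evolutions of Young measures are
studied in \cite{DDMM,Fiaschi}. The compactness argument for $P$ is the
usual proof of Helly's theorem, as in \cite{MM05}. The lower energy
estimate is well known to follow from stability
\cite[Proposition~5.7]{Mielke05}, and our integration in time is a
direct form of the averaging over shifted grids which underlies
\cite[Lemma~4.12]{DFT}.

Section \ref{sec:notation} collects the notation. The assumptions, the
notion of solution, and the existence result, Theorem \ref{thm:main},
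are stated in Section \ref{sec:setting}. The proof is in Section
\ref{sec:proof}, and Appendix \ref{sec:example} contains the
counterexample.

\section{Notation}\label{sec:notation}

We write $I$ for the identity matrix, $|\cdot|$ for the Frobenius norm,
and $\SL$ for the set of matrices in $\Rzn$ with determinant $1$. The
norms of $L^p(\Omega)$ and $W^{1,p}(\Omega)$ are $\|\cdot\|_p$ and
$\|\cdot\|_{1,p}$. Given the final time $T>0$, we set
$U:=\Omega\times(0,T)$. The {\it size} of a partition is the length of
its longest interval.

The letter $c$ stands for positive constants, not always the same,
which are determined by the data. In particular, they do not depend on
the time step. Subsequences are not relabeled.

\section{Variational formulation and existence}\label{sec:setting}

\subsection{Assumptions}\label{sec:assumptions}
We work in the setting of \cite[Section~5.1]{SV}. Let
$\Omega\subset\Rz^3$ be a bounded, connected, Lipschitz open set, and
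let $\Gamma_D\subset\partial\Omega$ be relatively open with positive
surface measure. Fix $\mu>0$, $q_r>3$, and $q,q_e,q_p>1$ with
\begin{equation}\label{eq:exp}
\frac1{q_e}+\frac1{q_p}\le\frac1q<\frac13 .
\end{equation}
States belong to $\cQ:=\cY\times\cP$, where
\[
\cY:=\{y\in W^{1,q}(\Omega;\Rz^3):\ y=\id\ \text{on}\ \Gamma_D\},
\qquad \cP:=W^{1,q_r}(\Omega;\SL).
\]

The densities $W_e,W_p:\Rzn\to[0,\infty)$ in \eqref{eq:W} are smooth,
and $W_e$ is polyconvex. For some $c_1,c_2>0$ and all $A\in\Rzn$ they
satisfy
\begin{equation}\label{eq:growth}
c_1|A|^{q_e}-\frac1{c_1}\le W_e(A)\le\frac1{c_1}(1+|A|^{q_e}),\qquad
c_2|A|^{q_p}-\frac1{c_2}\le W_p(A),
\end{equation}
and the {\it recession functions}
\begin{equation}\label{eq:rec}
W_e^\infty(A):=\lim_{s\to\infty}s^{-q_e}W_e(sA),\qquad
W_p^\infty(A):=\lim_{s\to\infty}s^{-q_p}W_p(sA)
\end{equation}
exist and are continuous. The load is $l\in C^1([0,T];\cY^*)$, where
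$\cY^*$ is the dual of $W^{1,q}(\Omega;\Rz^3)$, and the {\it total
energy} is
\[
\cE(t,y,P):=\cW(y,P)-\la l(t),y\ra .
\]

The {\it local dissipation} $D:\Rzn\times\SL\times\SL\to[0,\infty)$ is
continuous, and $D(F,\cdot,\cdot)$ is a distance on $\SL$ for each $F$.
There are $c_3>0$ and $\widehat D:\SL\times\SL\to[0,\infty]$ such that,
for all values of the arguments,
\begin{align}
&\widehat D(P,P')\le c_3D(F,P,P'),\qquad
D(F,P,P')\le c_3(1+|P|+|P'|),\label{eq:D1}\\
&|D(F,P,P')-D(F',P,P')|\le c_3|F-F'|\,\widehat D(P,P').\label{eq:D2}
\end{align}
For $F\in L^\infty(\Omega;\Rzn)$ and $P,P'\in\cP$ we set
\[
\cD(F,P,P'):=\int_\Omega D(F(x),P(x),P'(x))\,\d x .
\]
The first argument will be a mollified deformation gradient. Given
$\kappa\in W^{1,1}(0,T)$ and $\phi\in W^{1,\infty}(\Rz^3)$, this is
defined by
\[
K\nabla y(x,t):=\int_0^t\!\!\int_\Omega
\kappa(t-s)\,\phi(x-x')\,\nabla y(x',s)\,\d x'\,\d s .
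\]
Finally, the initial state $(y_0,P_0)\in\cQ$ is {\it stable}, that is,
\begin{equation}\label{eq:stab0}
\cE(0,y_0,P_0)\le\cE(0,\hat y,\hat P)+\cD(0,P_0,\hat P)
\quad\forall(\hat y,\hat P)\in\cQ .
\end{equation}
The choice $(\hat y,\hat P)=(\id,I)$ shows that its energy is finite.

\subsection{Total dissipation}
For $F:[0,T]\to L^\infty(\Omega;\Rzn)$, $P:[0,T]\to\cP$, and $h>0$, let
\[
\Diss^h_{[0,t]}(F,P):=\sup\sum_{j=1}^m
\cD\big(F(s_{j-1}),P(s_{j-1}),P(s_j)\big),
\]
where the supremum runs over the partitions $0=s_0<\dots<s_m=t$ of size
at most $h$, and is $0$ for $t=0$. This quantity is monotone in $h$, and
the {\it total dissipation} is
\begin{equation}\label{eq:Diss}
\Diss_{[0,t]}(F,P):=\lim_{h\downarrow0}\Diss^h_{[0,t]}(F,P).
\end{equation}

The formula printed in \cite{SV} is $\Diss^T$. If $D$ does not depend on
$F$, it agrees with \eqref{eq:Diss} by the triangle inequality. In
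general, it is \eqref{eq:Diss} which adds up the dissipation of the
single increments, as is intended in \cite[Section~6.4]{SV}. For
instance, if $D(F,P,P')=\rho(F)|P-P'|$ and the trajectory is smooth,
then \eqref{eq:Diss} equals $\int_0^t\int_\Omega\rho(F)|\dot P|$, while
$\Diss^T$ is at least $\int_\Omega\rho(F(0))|P(t)-P(0)|$. A related
weighted variation appears in \cite[Section~4.5]{Mielke20}.

\subsection{Generalized Young measures}
Let $z=(z_e,z_p,z_r)$ be the variable in
$Z:=\Rzn\times\Rzn\times\Rz^{3\times3\times3}$, and set
\[
N(z):=|z_e|^{q_e}+|z_p|^{q_p}+|z_r|^{q_r},\qquad \mathbb S:=\{N=1\}.
\]
A {\it Young measure} $\nu=(\nu_{x,t},\lambda,\nu^\infty_{x,t})$
consists of a weakly$^*$ measurable family of probability measures
$\nu_{x,t}$ on $Z$, a finite nonnegative measure $\lambda$ on $\ove U$,
and a weakly$^*$ $\lambda$-measurable family of probability measures
$\nu^\infty_{x,t}$ on $\mathbb S$. We call $H\in C(Z)$ {\it admissible}
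if the limit
\[
H^\infty(z):=\lim_{s\to\infty}
s^{-1}H\big(s^{1/q_e}z_e,s^{1/q_p}z_p,s^{1/q_r}z_r\big)
\]
exists uniformly on $\mathbb S$. We use the basic compactness theorem
for these measures.

\begin{Proposition}[Generation, \cite{AB,DM}]\label{prop:Young}
Let $z_n:U\to Z$ be measurable, with $N(z_n)$ bounded in $L^1(U)$. Then,
a subsequence \emph{generates} a Young measure $\nu$, in the sense that
\begin{equation}\label{eq:Young}
\int_U\varphi\,H(z_n)\,\d x\,\d t\to
\int_U\varphi\,\la\nu_{x,t},H\ra\,\d x\,\d t
+\int_{\ove U}\varphi\,\la\nu^\infty_{x,t},H^\infty\ra\,\d\lambda
\end{equation}
for all $\varphi\in C(\ove U)$ and all admissible $H$.
\end{Proposition}

This is usually stated for sequences bounded in $L^1$, that is, with all
exponents equal to $1$, see also \cite{KR}. In that case $H^\infty$ is
$1$-homogeneous, so that any norm can be used to define the sphere. The
version above follows by composing with the homeomorphism
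$z\mapsto(|z_e|^{q_e-1}z_e,|z_p|^{q_p-1}z_p,|z_r|^{q_r-1}z_r)$ of $Z$.

Let $\widetilde W(z):=W_e(z_e)+\mu|z_r|^{q_r}/q_r$, so that
$\widetilde W^\infty(z)=W_e^\infty(z_e)+\mu|z_r|^{q_r}/q_r$. If
$\lambda=\eta_t\otimes\d t$, the stored energy of $\nu$ and $P$ at time
$t$ is
\[
\mv:=\int_\Omega\big(\la\nu_{x,t},\widetilde W\ra+W_p(P(t))\big)\,\d x
+\int_{\ove\Omega}\la\nu^\infty_{x,t},\widetilde W^\infty\ra\,\d\eta_t(x).
\]

\subsection{Main result}
The following is \cite[Definition~5.1]{SV}, with the total dissipation
given by \eqref{eq:Diss}.

\begin{Definition}[Energetic measure-valued solution]\label{def:sol}
Let $y\in L^\infty(0,T;\cY)$, $P:[0,T]\to\cP$, and let $\nu$ be a Young
measure with $\lambda=\eta_t\otimes\d t$. We call $(y,P,\nu)$ an {\it
energetic measure-valued solution} if
\begin{equation}\label{eq:bar}
\la\nu_{x,t},z\ra=(\nabla yP^{-1},P,\nabla P)\quad\text{in}\
L^\infty(0,T;L^{q_e}\times L^{q_p}\times L^{q_r})
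\end{equation}
and, for a.e. $t\in(0,T)$, one has the {\it stability}
\begin{equation}\label{eq:S}
\mv-\la l(t),y(t)\ra\le\cE(t,\hat y,\hat P)+\cD(K\nabla y(t),P(t),\hat P)
\quad\forall(\hat y,\hat P)\in\cQ
\end{equation}
and the {\it energy balance}
\begin{align}
&\mv-\la l(t),y(t)\ra+\Diss_{[0,t]}(K\nabla y,P)\nonumber\\
&\qquad=\cE(0,y_0,P_0)-\int_0^t\la\dot l(r),y(r)\ra\,\d r .\label{eq:E}
\end{align}
\end{Definition}

\begin{Theorem}[Existence]\label{thm:main}
In the setting of Section \emph{\ref{sec:assumptions}}, the problem has
an energetic measure-valued solution $(y,P,\nu)$ such that $P(0)=P_0$.
This remains true without polyconvexity, provided that the limit defining
$W_e^\infty$ in \eqref{eq:rec} is locally uniform.
\end{Theorem}

The second assertion contains the first. Indeed, if $W_e$ is polyconvex,
the functions $s^{-q_e}W_e(s\,\cdot)$, $s\ge1$, are convex in each entry
of the matrix, and they are locally equibounded by \eqref{eq:growth}.
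Hence, they are locally equi-Lipschitz and converge locally uniformly.
In both cases $\widetilde W$ is admissible, and we make no other use of
polyconvexity.

\section{Proof of Theorem \ref{thm:main}: existence of solutions}
\label{sec:proof}

\subsection{Coercivity of the energy}
By \eqref{eq:exp} and H\"older's inequality we have
$\|\nabla y\|_q\le c\|\nabla yP^{-1}\|_{q_e}\|P\|_{q_p}$. Hence,
\eqref{eq:exp}--\eqref{eq:growth} and Poincar\'e's inequality give
\begin{equation}\label{eq:coerc}
\|y\|_{1,q}\le c\,(1+\cW(y,P))^{1/3},\qquad
\|P\|_{1,q_r}\le c\,(1+\cW(y,P))
\end{equation}
for all $(y,P)\in\cQ$. In particular, $\cE$ is bounded from below.

\subsection{Discrete solutions}
Let $n\in\mathbb N$, $\tau:=T/n$, $t_i:=i\tau$, and $l_i:=l(t_i)$. To a
vector $(w_i)_{i=0}^n$ we associate the right-continuous step function
$\ove w_n$ on $[0,T]$ which equals $w_i$ for $t_i\le t<t_{i+1}$.

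Starting from $(y_0,P_0)$, we construct states $(y_i,P_i)\in\cQ$ and
write
\[
e_i:=\cE(t_i,y_i,P_i),\qquad F_i:=K\nabla\ove y_n(t_i).
\]
Note that $F_0=0$ and that $F_i$ depends on $y_0,\dots,y_{i-1}$ only. For
$i=1,\dots,n$, the functional
$\cE(t_i,\cdot,\cdot)+\cD(F_i,P_{i-1},\cdot)$ is thus known from the
previous steps. Its infimum is finite, and we choose any $(y_i,P_i)$
such that
\begin{equation}\label{eq:scheme}
e_i+\cD(F_i,P_{i-1},P_i)\le
\cE(t_i,\hat y,\hat P)+\cD(F_i,P_{i-1},\hat P)+\tau^2
\quad\forall(\hat y,\hat P)\in\cQ .
\end{equation}
The triangle inequality yields the discrete stability
\begin{equation}\label{eq:dS}
e_i\le\cE(t_i,\hat y,\hat P)+\cD(F_i,P_i,\hat P)+\tau^2
\quad\forall(\hat y,\hat P)\in\cQ ,
\end{equation}
which also holds for $i=0$ by \eqref{eq:stab0}.

We measure the energy lost up to time $t_i$ by
\begin{equation}\label{eq:delta}
\delta_i:=e_0-e_i-\int_0^{t_i}\la\dot l,\ove y_n\ra\,\d r+i\tau^2 .
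\end{equation}
For $(\hat y,\hat P)=(y_{i-1},P_{i-1})$, the right-hand side of
\eqref{eq:scheme} is $e_{i-1}-\la l_i-l_{i-1},y_{i-1}\ra+\tau^2$.
Therefore,
\begin{equation}\label{eq:dE}
\cD(F_i,P_{i-1},P_i)\le\delta_i-\delta_{i-1}.
\end{equation}
In particular, $0=\delta_0\le\delta_1\le\dots\le\delta_n$.

\subsection{A priori estimates}
Let $M:=1+\max_i\cW(y_i,P_i)$, which is finite. From \eqref{eq:delta}
and \eqref{eq:coerc} we get $\cW(y_i,P_i)+\delta_i\le cM^{1/3}$ for all
$i$. As $\delta_i\ge0$, this implies that $M\le c$, and so
\begin{equation}\label{eq:bound}
\cW(y_i,P_i)+|e_i|+\delta_i+\|y_i\|_{1,q}+\|P_i\|_{1,q_r}\le c .
\end{equation}

It follows that
$G(x,t):=\int_\Omega\phi(x-x')\nabla\ove y_n(x',t)\,\d x'$ is bounded by
$c$. The same is then true of
$\partial_tK\nabla\ove y_n(t)=\kappa(0)G(t)+\int_0^t\dot\kappa(t-s)G(s)\,\d s$,
whence
\begin{equation}\label{eq:Lip}
\|K\nabla\ove y_n(t)-K\nabla\ove y_n(s)\|_\infty\le c\,|t-s| .
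\end{equation}
By \eqref{eq:D1}--\eqref{eq:D2} we have
$D(F,\cdot,\cdot)\le(1+c_3^2|F-F'|)D(F',\cdot,\cdot)$, so that
\begin{equation}\label{eq:compare}
\cD(F_i,\cdot,\cdot)\le(1+c|t_k-t_i|)\,\cD(F_k,\cdot,\cdot)
\quad\text{for all}\ i,k .
\end{equation}
Combining the triangle inequality with \eqref{eq:compare} and
\eqref{eq:dE}, for $i\le j$ we find
\begin{equation}\label{eq:incr}
\cD(F_i,P_i,P_j)\le\sum_{k=i+1}^j\cD(F_i,P_{k-1},P_k)
\le\big(1+c(t_j-t_i)\big)(\delta_j-\delta_i).
\end{equation}

\subsection{Convergence}
By \eqref{eq:bound} and Helly's theorem for monotone real functions,
there are $y\in L^\infty(0,T;\cY)$ and a nondecreasing $\delta$ with
$\delta(0)=0$ such that, along a subsequence,
\begin{equation}\label{eq:conv}
\ove y_n\overset{*}{\rightharpoonup}y\ \ \text{in}\
L^\infty(0,T;W^{1,q}(\Omega;\Rz^3)),\qquad
\ove\delta_n(t)\to\delta(t)\quad\forall t\in[0,T].
\end{equation}
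Definition \eqref{eq:delta} now shows that the energies converge at
every time, namely,
\begin{equation}\label{eq:e}
\ove e_n(t)\to e(t):=e_0-\delta(t)-\int_0^t\la\dot l,y\ra\,\d r
\quad\forall t\in[0,T].
\end{equation}
Note also that $\ove l_n\to l$ in $\cY^*$, uniformly on $[0,T]$.

Since $q_r>3$, all $\ove P_n(t)$ belong to a subset of $\cP$ which is
compact for uniform convergence. Let $J\subset[0,T]$ be countable and
dense, and let it contain the discontinuity points of $\delta$. After a
diagonal extraction, $\ove P_n(s)$ converges uniformly to some $P(s)$
for each $s\in J$. If $t\notin J$ and $P'$ is a cluster point of
$\ove P_n(t)$, then \eqref{eq:compare}--\eqref{eq:incr} and $F_0=0$ give
\[
\cD(0,P(s),P')\le c\,|\delta(t)-\delta(s)|\quad\forall s\in J .
\]
Letting $s\to t$, we see that any two cluster points have zero distance
with respect to $\cD(0,\cdot,\cdot)$, and thus coincide. We obtain
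$P:[0,T]\to\cP$ with $P(0)=P_0$ and
\begin{equation}\label{eq:P}
\ove P_n(t)\to P(t)\quad\text{uniformly in}\ \Omega,\quad\forall t\in[0,T].
\end{equation}

Set $F:=K\nabla y$. For fixed $(x,t)$, the value $K\nabla\ove y_n(x,t)$
is the integral of $\nabla\ove y_n$ against a fixed bounded function. By
\eqref{eq:conv} and \eqref{eq:Lip}, we conclude that $\ove F_n\to F$
pointwise and boundedly. As $D$ is continuous, dominated convergence
gives
\begin{equation}\label{eq:Dconv}
\cD(\ove F_n(s),\ove P_n(s),\hat P_n)\to\cD(F(s),P(s),\hat P)
\quad\forall s\in[0,T],
\end{equation}
whenever $\hat P_n,\hat P\in\cP$ and $\hat P_n\to\hat P$ uniformly.

\subsection{Representation of the energy}
Let $z_n:=(\nabla\ove y_n\ove P_n^{-1},\ove P_n,\nabla\ove P_n)$. By
\eqref{eq:growth} and \eqref{eq:bound} we have
$\int_\Omega N(z_n(t))\,\d x\le c$ for all $t$, and a subsequence
generates a Young measure $\nu$. We apply \eqref{eq:Young} with three
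choices of $H$.

The choice $H=N$ gives $\int_{\ove U}\psi\,\d\lambda\le c\int_0^T\psi\,\d t$
for all nonnegative $\psi\in C([0,T])$. The time marginal of $\lambda$
hence has a bounded density. By disintegration,
$\lambda=\eta_t\otimes\d t$ with $\eta_t(\ove\Omega)\le c$, as in
\cite{BDS}.

The coordinates of $z$ are admissible with $H^\infty=0$, since
$q_e,q_p,q_r>1$. Thus, $\la\nu_{x,t},z\ra$ is the distributional limit of
$z_n$, and it belongs to
$L^\infty(0,T;L^{q_e}\times L^{q_p}\times L^{q_r})$. As $\nabla\ove y_n$
converges weakly in $L^q(U)$, while $\ove P_n$ and
$\ove P_n^{-1}=({\rm cof}\,\ove P_n)^\top$ converge pointwise and
boundedly, this limit is $(\nabla yP^{-1},P,\nabla P)$. This proves
\eqref{eq:bar}.

Lastly, take $H=\widetilde W$ and note that $W_p(\ove P_n)\to W_p(P)$
pointwise and boundedly. For all $\psi\in C([0,T])$ we get
\begin{align*}
\int_0^T\psi\,\mv\,\d t
&=\lim_{n\to\infty}\int_0^T\psi\,\cW(\ove y_n,\ove P_n)\,\d t\\
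&=\lim_{n\to\infty}\int_0^T\psi\,\big(\ove e_n+\la\ove l_n,\ove y_n\ra\big)\,\d t
=\int_0^T\psi\,\big(e+\la l,y\ra\big)\,\d t .
\end{align*}
Consequently,
\begin{equation}\label{eq:id}
\mv-\la l(t),y(t)\ra=e(t)\quad\text{for a.e.}\ t\in(0,T).
\end{equation}

\subsection{Stability}
By \eqref{eq:e} and \eqref{eq:Dconv}, we can pass to the limit in
\eqref{eq:dS} at each $t\in[0,T]$ and obtain
\[
e(t)\le\cE(t,\hat y,\hat P)+\cD(F(t),P(t),\hat P)
\quad\forall(\hat y,\hat P)\in\cQ .
\]
Together with \eqref{eq:id}, this is \eqref{eq:S}.

\subsection{Upper energy estimate}
In view of \eqref{eq:e} and \eqref{eq:id}, the energy balance
\eqref{eq:E} amounts to
\begin{equation}\label{eq:goal}
\Diss_{[0,t]}(F,P)=\delta(t)\quad\text{for a.e.}\ t\in(0,T).
\end{equation}
Write $V_h(t):=\Diss^h_{[0,t]}(F,P)$. The limit of \eqref{eq:incr} reads
\[
\cD(F(s),P(s),P(t))\le\big(1+c(t-s)\big)\big(\delta(t)-\delta(s)\big)
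\quad\text{for}\ 0\le s\le t\le T .
\]
Summing over a partition of size at most $h$, we get
$V_h(t)\le(1+ch)\,\delta(t)$. Hence, $\Diss_{[0,t]}(F,P)\le\delta(t)$
for all $t\in[0,T]$.

\subsection{Lower energy estimate}
Fix $0<h<t\le T$. For $r\in(0,t)$, let $r_h:=\max\{r-h,0\}$ and test the
discrete stability \eqref{eq:dS} at time $r_h$ with
$(\ove y_n(r),\ove P_n(r))$. This gives
\begin{align*}
\ove e_n(r_h)\le{}&\ove e_n(r)+\la\ove l_n(r)-\ove l_n(r_h),\ove y_n(r)\ra\\
&+\cD(\ove F_n(r_h),\ove P_n(r_h),\ove P_n(r))+\tau^2 .
\end{align*}
We integrate in $r$ and let $n\to\infty$, using \eqref{eq:conv} for the
load term and dominated convergence for the others. The result is
\begin{align}
0\le{}&\int_0^t\big(e(r)-e(r_h)+\cD(F(r_h),P(r_h),P(r))\big)\,\d r\nonumber\\
&+\int_0^t\la l(r)-l(r_h),y(r)\ra\,\d r .\label{eq:shift}
\end{align}
By appending the node $r$ to the partitions of $[0,r_h]$, we see that
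\[
\cD(F(r_h),P(r_h),P(r))\le V_h(r)-V_h(r_h).
\]
Setting $g:=e+V_h$, the first integral in \eqref{eq:shift} is thus at
most
\[
\int_0^t\big(g(r)-g(r_h)\big)\,\d r=\int_{t-h}^tg(r)\,\d r-h\,g(0).
\]
Since $g(0)=e_0$ and $V_h$ is nondecreasing, division by $h$ leads to
\[
e_0\le\frac1h\int_{t-h}^te(r)\,\d r+V_h(t)
+\int_0^t\Big\la\frac{l(r)-l(r_h)}{h},y(r)\Big\ra\,\d r .
\]
Assume that $\delta$, and hence $e$, is continuous at $t$. This excludes
at most countably many times. As $h\downarrow0$, the difference quotients
converge to $\dot l$ pointwise and boundedly, and we find
\[
e_0\le e(t)+\Diss_{[0,t]}(F,P)+\int_0^t\la\dot l,y\ra\,\d r .
\]
By \eqref{eq:e}, this means that $\delta(t)\le\Diss_{[0,t]}(F,P)$. We
have checked \eqref{eq:goal}, and Theorem \ref{thm:main} is proved.\qed

\appendix

\section{The supremum over all partitions}\label{sec:example}

We show here that the limit in \eqref{eq:Diss} cannot be omitted. This
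fact is not used in the proof of Theorem \ref{thm:main}.

\begin{Proposition}[Nonexistence for $\Diss^T$]
There are data fulfilling all assumptions of Section
\emph{\ref{sec:assumptions}} such that no triple $(y,P,\nu)$ with
$P(0)=P_0$ satisfies Definition \emph{\ref{def:sol}} with $\Diss^T$ in
place of $\Diss$.
\end{Proposition}

\begin{proof}
Let $\Omega=(0,1)^3$, $\Gamma_D=\partial\Omega$, $T=2$, $\mu=1$,
$q=q_r=4$, $q_e=q_p=8$, $l=0$, $\kappa\equiv1$, and $\phi\equiv1$. The
boundary condition gives $K\nabla y(x,t)=tI$ for every
$y\in L^\infty(0,T;\cY)$. Fix a rotation $R$ with $|R-I|=1$ and set
\begin{align*}
&W_e(A):=|A|^8,\qquad W_p(A):=|A-R|^8,\\
&D(F,P,P'):=\max\{9-9|F|,\,1/2\}\,|P-P'| .
\end{align*}
The assumptions on $W_e$, $W_p$, and $D$ hold, with
$\widehat D(P,P')=|P-P'|$ and $c_3=9$. Moreover, $\cW(\id,I)=82$ and
$\cW(\id,R)=81$.

For $(y,P)\in\cQ$ we have
$\int_\Omega\det(\nabla yP^{-1})\,\d x=\int_\Omega\det\nabla y\,\d x=1$.
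As $|A|^3\ge3^{3/2}\det A$, H\"older's inequality gives
$\int_\Omega|\nabla yP^{-1}|^8\,\d x\ge81$. By convexity,
$W_p(A)\ge1-8|A-I|$. Hence,
\begin{equation}\label{eq:ex}
\cW(y,P)\ge82-8\|P-I\|_1\quad\forall(y,P)\in\cQ .
\end{equation}
Since $\cD(0,I,P)=9\|P-I\|_1$, the state $(y_0,P_0):=(\id,I)$ fulfills
\eqref{eq:stab0}.

Suppose that $(y,P,\nu)$ is a triple as in the statement. Here
$\widetilde W$ is convex and $\widetilde W^\infty\ge0$, so that
\eqref{eq:bar} and Jensen's inequality give $\mv\ge\cW(y(t),P(t))$ for
a.e.~$t$. The partition $\{0,t\}$ shows that
$\Diss^T_{[0,t]}(K\nabla y,P)\ge9\|P(t)-I\|_1$. The energy balance and
\eqref{eq:ex} then imply that
\[
82=\mv+\Diss^T_{[0,t]}(K\nabla y,P)\ge82+\|P(t)-I\|_1 .
\]
Thus, $P(t)=I$ and $\mv\ge82$ for a.e.~$t$. On the other hand, for a.e.
$t\in(1,2)$ the stability \eqref{eq:S} with $(\hat y,\hat P)=(\id,R)$
gives $\mv\le81+1/2$, a contradiction.
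\end{proof}

\end{document}
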